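\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\PP{\mathbb P}\def\cN{\mathcal N}\def\cM{\mathcal M}\def\cD{\mathcal D}
\def\sP{\mathsf P}\def\sU{\mathsf U}\def\sV{\mathsf V}
\def\PGL{\mathrm{PGL}_2}

\begin{document}

\title[The locus of co-axial metrics]{Degrees and Irreducibility of the Locus of Co-Axial Metrics on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformal metrics of curvature $1$ on the sphere with $n+3$ conical
singularities of non-integer angle and $m$ of integer angle. Fix the angles, and
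let $A\subset\C^{n+m}$ be the set of positions of the singularities at which a
co-axial metric exists. Chen, Lin and Yang proved that $\dim A\le m-1$ and counted
the points of $A$ for $n=0$, $m=1$. We prove the following for all $n$ and $m$.
(i)~For arbitrary angles, $A$ has pure dimension $m-1$, and a closed formula gives
the number of families of co-axial metrics when any $m-1$ of the positions are
prescribed generically. (ii)~For non-resonant angles, this number is a coefficient
in a derivative of a product of Chebyshev polynomials. If moreover $m\ge2$, then
$A$ is irreducible, apart from one explicit series of cases where it has two
components. The angles are always non-resonant when $n=0$, and also when equality
holds in the Mondello--Panov inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge0$ and $m\ge1$, and let $0,1,\infty,p_1,\dots,p_n,t_1,\dots,t_m$ be distinct
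points of the Riemann sphere. Put $\cN=\{0,1,\infty,p_1,\dots,p_n\}$. Fix positive
non-integers $\theta_p$ for $p\in\cN$ and positive integers
$\alpha_1,\dots,\alpha_m$. A classical problem asks for the conformal metrics of
curvature $1$ with angle $2\pi\theta_p$ at $p$ and angle $2\pi(\alpha_j+1)$ at $t_j$.
They are the metrics $\frac12e^u|dx|^2$ with
\begin{equation}\label{pde}
\begin{gathered}
\Delta u+e^u=4\pi\sum_{p\in\cN\setminus\{\infty\}}(\theta_p-1)\delta_p
+4\pi\sum_{j=1}^m\alpha_j\delta_{t_j}\quad\text{in }\C,\\
u=-2(1+\theta_\infty)\ln|x|+O(1)\quad\text{as }|x|\to\infty.
\end{gathered}
\end{equation}
Every solution has the form $u=\ln\frac{8|h'|^2}{(1+|h|^2)^2}$ for a multi-valued
developing map $h$. It is \emph{co-axial} if $h$ can be chosen so that its monodromy
consists of multiplications by numbers of modulus one. The maps $ch$, $c>0$, then
give a one-parameter family of solutions, which we call a \emph{co-axial family}.

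Let $d_1$ be the $\ell^1$-distance from the vector $(\theta_p-1,\alpha_j)_{p,j}$ to
the set of integer vectors with odd sum. Mondello and Panov \cite{MP} showed that
\eqref{pde} can be solved only if $d_1\ge1$, and that all solutions are co-axial if
$d_1=1$. Eremenko \cite{E} found the angles for which a co-axial solution exists at
some position of the points. We are concerned with the positions. Let
$\mathcal C\subset\C^{n+m}$ be the set of tuples $(p_1,\dots,p_n,t_1,\dots,t_m)$ with
distinct entries different from $0$ and $1$, and let
\[
A=\{(p,t)\in\mathcal C\mid\text{\eqref{pde} has a co-axial solution}\}.
\]
Put $L=\sum_j\alpha_j$. For $\epsilon\in\{\pm1\}^{\cN}$ with $\epsilon_\infty=1$, put
\[
k=\sum_{p\in\cN}\epsilon_p\theta_p,\qquad a=\frac{L-n-1-k}2,\qquad b=\frac{L-n-1+k}2 .
\]
We call $\epsilon$ \emph{admissible} if $a$ and $b$ are non-negative integers. The
set $A$ is empty unless such an $\epsilon$ exists. Chen, Lin and Yang asked for the
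geometric and algebraic properties of $A$, and proved the following.

\begin{Theorem}[\cite{CLY}]\label{thm-CLY}
Suppose $A\ne\varnothing$. If $m=1$, then $\#A\le2^{n+2}\alpha_1!$. If also $n=0$,
then $A$ has $((\alpha_1+1)^2-k^2)/4$ points, counted with multiplicities. If
$m\ge2$, then $\dim A\le m-1$.
\end{Theorem}

The form $dh/h$ has simple poles with prescribed residues, so work on
\emph{isoresidual fibers} also applies to $A$. For $m=1$, such forms have been
counted for all residues by Kochetkov \cite{K}, Sugiyama \cite{Su} and Chen--Prado
\cite{CP}; see also \cite{GT,LS}. For $m\ge2$, period coordinates give the dimension
of the fibers. Chen, Gendron, Prado and Tahar \cite[Theorem~1.7]{CGPT} found their
connected components when no proper subsum of the residues vanishes. For arbitrary
residues this is posed as an open problem in \cite[Problem~5.2]{CY}, although the
topology of a fiber is known to depend only on which subsums vanish \cite{CMST}. In
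our situation $a$ residues equal $1$ and $b$ residues equal $-1$, so subsums vanish
as soon as $ab\ne0$.

Our first result extends the exact count to all $m$ and all angles. It needs some
notation. A \emph{datum} $\cD=(\lambda,\alpha,F,J)$ consists of
\begin{itemize}
\item integers $\alpha_1,\dots,\alpha_m\ge0$, with sum $L$;
\item non-zero reals $\lambda_i$ with sum $0$, indexed by a set $\Pi$ of size $L+2$;
\item subsets $F\subset\Pi$ and $J\subset\{1,\dots,m\}$ with $|F|=|J|+2$.
\end{itemize}
Write $\lambda(B)=\sum_{i\in B}\lambda_i$, and call $B\subset\Pi$ \emph{zero-sum} if
$\lambda(B)=0$. Number the elements of $F$ as $1,\dots,f$. Let $\delta(\cD)$ be the
number of linear orderings of $\Pi\setminus F$ that \emph{cannot} be cut into $f$
consecutive segments with sums $-\lambda_1,\dots,-\lambda_f$, in this order.
(Lemma~\ref{lem-degree} shows that the numbering does not matter.) For a zero-sum set
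$B$ and an integer $\alpha\ge|B|$, put
\[
N(\cD)=|J|!\,\delta(\cD)\prod_{j\in J}\alpha_j,\qquad
\nu(B,\alpha)=\frac{\alpha+1-|B|}{\alpha+1}\sum_\sigma(-\alpha-1)^{\mathrm{cyc}(\sigma)} .
\]
Here $\sigma$ runs over the permutations of $B$ all of whose cycles are zero-sum, and
$\mathrm{cyc}(\sigma)$ is the number of cycles. In particular
$\nu(\varnothing,\alpha)=1$.

A \emph{cluster system} is a tuple $B=(B_1,\dots,B_m)$ of disjoint, possibly empty,
zero-sum sets with $|B_j|\le\alpha_j$, such that $|B_j\cap F|\le1$ for $j\in J$ and
$B_j\cap F=\varnothing$ for $j\notin J$. The datum $\cD/B$ is obtained by deleting
$\bigcup B_j$ from $\Pi$ and from $F$, replacing $\alpha_j$ by $\alpha_j-|B_j|$, and
deleting from $J$ every $j$ with $B_j\cap F\ne\varnothing$.

For admissible $\epsilon$, let $\lambda^\epsilon$ consist of the numbers
$\epsilon_p\theta_p$, indexed by $\cN$, together with $a$ entries $1$ and $b$ entries
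$-1$.

\begin{Theorem}\label{thm-count}
Let the angles be arbitrary.
\begin{enumerate}
\item[(i)] The set $A$ is Zariski closed in $\mathcal C$, and each of its irreducible
components has dimension exactly $m-1$.
\item[(ii)] Prescribe generic values for any $m-1$ of the $n+m$ coordinates. Let
$F\subset\cN$ consist of $0,1,\infty$ and the prescribed $p_i$, and let $J$ be the
set of $j$ for which $t_j$ is not prescribed. Put
$\cD_\epsilon=(\lambda^\epsilon,\alpha,F,J)$. Then the total number of co-axial
families, over all values of the remaining coordinates, is
\begin{equation}\label{general}
\sum_{\epsilon\ \mathrm{admissible}}\frac1{a!\,b!}\sum_B
N(\cD_\epsilon/B)\prod_{j=1}^m\nu(B_j,\alpha_j),
\end{equation}
where $B$ runs over the cluster systems of $\cD_\epsilon$.
\end{enumerate}
\end{Theorem}

The formula simplifies greatly in the main case.

\begin{Definition}
The angles are \emph{non-resonant} if there is an admissible $\epsilon$ such that
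$\sum_{p\in T}\epsilon_p\theta_p\notin\Z$ for all $\varnothing\ne T\subsetneq\cN$.
\end{Definition}

This $\epsilon$ is then the only admissible one. If an admissible $\epsilon$ exists,
the angles are automatically non-resonant when $n=0$ and when $d_1=1$
(Lemma~\ref{lem-nonres}). In the latter case $A$ is the set of all positions at which
\eqref{pde} has any solution.

Let $\chi_\alpha(s)=\sum_{0\le 2l\le\alpha}(-1)^l\binom{\alpha-l}{l}s^{\alpha-2l}$ be
the Chebyshev polynomial, so that
$\chi_\alpha(\zeta+\zeta^{-1})=\zeta^\alpha+\zeta^{\alpha-2}+\dots+\zeta^{-\alpha}$.
For a polynomial $R(s)$, let $\langle R\rangle_k$ be the coefficient of $\zeta^k$ in
$R(\zeta+\zeta^{-1})$.

\begin{Theorem}\label{thm-cheb}
For non-resonant angles, the number \eqref{general} equals
\begin{equation}\label{cheb}
|J|!\,\Bigl\langle\Bigl(\frac d{ds}\Bigr)^{n+1-|J|}
\Bigl(\prod_{j\in J}\chi_{\alpha_j}'\prod_{j\notin J}\chi_{\alpha_j}\Bigr)\Bigr\rangle_k .
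\end{equation}
If $m=1$, then $A$ consists of exactly $(n+1)!\binom{a+n+1}{a}\binom{b+n+1}{b}$
distinct points.
\end{Theorem}

For $n=0$ and $m=1$ this is the number in Theorem~\ref{thm-CLY}, now without
multiplicities. Our second main result determines the components of $A$.

\begin{Theorem}\label{thm-irr}
Let $m\ge2$ and let the angles be non-resonant. If all $\alpha_j$ are even and
$a,b\le1$, then $A$ is the disjoint union of two irreducible varieties. In every
other case $A$ is irreducible.
\end{Theorem}

In the exceptional case we have $4\le L=a+b+n+1\le n+3$, so $n\ge1$. This gives the
following description for three non-integer angles.

\begin{Corollary}
Let $n=0$ and $m\ge2$, and suppose that an admissible $\epsilon$ exists. Then $A$ is
the zero set in $\mathcal C$ of one irreducible polynomial in $t_1,\dots,t_m$. For
generic values of the $t_i$ with $i\ne j$, the total number of co-axial families is
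$\langle\chi'_{\alpha_j}\prod_{i\ne j}\chi_{\alpha_i}\rangle_k$.
\end{Corollary}

\begin{Remark}
The new content lies in the range $m\ge2$. The count of families for $m=1$ follows
from \cite{K,Su,CP}, and we use it as an input. The dimension in
Theorem~\ref{thm-count}(i) is the one predicted by period coordinates. For $ab=0$, the
connectedness behind Theorem~\ref{thm-irr} follows from \cite{CGPT}. Counts for
prescribed critical points with at most two non-integer exponents, in terms of
$\mathfrak{sl}_2$ multiplicities, appear in \cite{Sch,MV,EGT}.

Two limitations should be noted. We do not classify the components for resonant
angles. Also, \eqref{general} and \eqref{cheb} count a point of $A$ as many times as
it carries co-axial families; Lemma~\ref{lem-unique} gives cases where it carries
only one.
\end{Remark}

In Section~\ref{sec-diff} we pass to logarithmic differentials and prove
Theorem~\ref{thm-count}(i). In Section~\ref{sec-count} we obtain the counting formulas
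by correcting a B\'ezout number for collisions of poles, an idea that Sugiyama
\cite{Su} used for one zero. Section~\ref{sec-irr} proves Theorem~\ref{thm-irr}. As in
\cite{CGPT}, we first merge all zeros and then move between the resulting trees. We
choose the residues so that these trees become cyclic words.

\section{The curvature equation and logarithmic differentials}\label{sec-diff}

Let $\lambda$ and $\alpha$ be as in a datum. For $z\in(\PP^1)^\Pi$ put
\[
\omega_z=\sum_{i\in\Pi}\frac{\lambda_i\,dx}{x-z_i}=\frac{W_z(x)\,dx}{\prod_i(x-z_i)} .
\]
In homogeneous coordinates, $W_z$ is a binary form of degree $L$ whose coefficients
have degree one in each $z_i$. We have $W_z=0$ exactly when each maximal set of
coinciding $z_i$ is zero-sum. On the open set $W_z\ne0$ of
$(\PP^1)^\Pi\times(\PP^1)^m$, let $Z$ be the scheme defined by
\[
[W_z]=\Bigl[\prod_j(x-t_j)^{\alpha_j}\Bigr]\quad\text{in }\PP^L .
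\]
Let $X=X(\lambda,\alpha)\subset Z$ be the open part where all the $z_i$ and $t_j$ are
distinct. Write $\omega_z=g\,dx$. Where all points are finite, $X$ is defined by the
$L$ functions $g^{(\ell)}(t_j)$, $0\le \ell<\alpha_j$.

\begin{Lemma}\label{lem-smooth}
These functions have independent differentials on $X$. Hence $X$ is empty or smooth
of pure dimension $m+2$.
\end{Lemma}

\begin{proof}
The variation of $g^{(\ell)}(t_j)$ is
$\phi^{(\ell+1)}(t_j)+g^{(\ell+1)}(t_j)\dot t_j$, where
$\phi=-\sum_i\lambda_i\dot z_i/(x-z_i)$. Here $\phi\prod(x-z_i)$ is an arbitrary
polynomial of degree at most $L+1$. By Hermite interpolation, the values
$\phi^{(\ell)}(t_j)$, $\ell<\alpha_j$, can be prescribed. This controls the variations
with $\ell\le\alpha_j-2$, in which $\dot t_j$ does not occur. The one with
$\ell=\alpha_j-1$ is controlled by $\dot t_j$, since $g^{(\alpha_j)}(t_j)\ne0$.
\end{proof}

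We recall the description of co-axial solutions from \cite[Section~3.1]{CLY}. The
monodromy is non-trivial, so the developing map with diagonal monodromy is unique up
to $h\mapsto ch^{\pm1}$ with $|c|=1$. At $p\in\cN$ it behaves like the
$\pm\theta_p$-th power of a local coordinate. We normalize it by
$h\sim cx^{-\theta_\infty}$ at $\infty$. Then
\[
h=c\,\varphi\,\frac PQ,\qquad\varphi=\prod_{p\in\cN\setminus\{\infty\}}(x-p)^{\epsilon_p\theta_p},
\]
where $P$ and $Q$ are monic, coprime and non-zero on $\cN\setminus\{\infty\}$. With
$E=\prod_{p\in\cN\setminus\{\infty\}}(x-p)$ we have
\[
h'=\frac{c\,\varphi\,G}{EQ^2},\qquad
G=G(P,Q)=E(P'Q-PQ')+E\frac{\varphi'}{\varphi}PQ .
\]
The polynomial $G$ has degree $\deg P+\deg Q+n+1$ and leading coefficient
$-\theta_\infty$. Off $\cN$, the local degree of $h$ is one more than the order of
$G$. So the angles are as prescribed exactly when
\begin{equation}\label{wronski}
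G(P,Q)=-\theta_\infty\prod_j(x-t_j)^{\alpha_j}.
\end{equation}
Together with $\deg P-\deg Q=-k$, this forces $\deg P=a$ and $\deg Q=b$. It also
implies that $PQ$ does not vanish on $\cN\setminus\{\infty\}$.

Let $\cM_\epsilon$ be the variety of tuples $(p,t,P,Q)$, where $(p,t)\in\mathcal C$
and $P,Q$ are coprime monic solutions of \eqref{wronski} of degrees $a,b$. The points
of $\bigsqcup_\epsilon\cM_\epsilon$ correspond bijectively to the co-axial families.
Let $\cM^\circ_\epsilon$ be the open part where no $t_j$ is a root of $PQ$. There the
roots of $PQ$ are simple, and taking $\omega_z=dh/h$ gives
\begin{equation}\label{quot}
\cM_\epsilon^\circ=X(\lambda^\epsilon,\alpha)/(\PGL\times S_a\times S_b).
\end{equation}
The action is free.

\begin{Proposition}\label{prop-M}
The variety $\cM_\epsilon$ has pure dimension $m-1$, and $\cM^\circ_\epsilon$ is dense
in it. The projection $\cM_\epsilon\to\mathcal C$ is proper with finite fibers. In
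particular, Theorem~{\rm\ref{thm-count}(i)} holds.
\end{Proposition}

\begin{proof}
The identity \eqref{wronski} consists of $L$ equations in $n+m+a+b=L+m-1$ unknowns. So
every component has dimension at least $m-1$. On the stratum where exactly $e$ of the
$t_j$ are roots of $PQ$, the form $dh/h$ has $m-e$ zeros. By Lemma~\ref{lem-smooth},
this stratum has dimension at most $m-e-1$. This proves the first sentence.

Take a sequence in $\cM_\epsilon$ whose image converges in $\mathcal C$. After
rescaling and passing to a subsequence, its polynomials converge to non-zero $P$ and
$Q$. Since $\varphi$ is not rational, $G(P,Q)\ne0$. Hence $G(P,Q)$ is a non-zero
multiple of $\prod(x-t_j)^{\alpha_j}$, and so $\deg P=a$ and $\deg Q=b$.

A common root of $P$ and $Q$ is a root of $G$, hence some $t_j$. Along the sequence,
and therefore in the limit, a non-trivial linear combination of $\varphi P$ and $Q$
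vanishes to order at least $\alpha_j+1$ at $t_j$. If both functions vanished at $t_j$,
their Wronskian $\pm\varphi G/E$ would vanish there to order at least $\alpha_j+1$.
This is false, so $P$ and $Q$ are coprime and the projection is proper. Its fibers are
compact subvarieties of an affine space, hence finite.
\end{proof}

\begin{Lemma}\label{lem-unique}
If $m=1$ or $a+b\le n+2$, then $\cM^\circ_\epsilon\to A$ is injective.
\end{Lemma}

\begin{proof}
The quotient of two developing maps over the same point is a rational function of
degree at most $a+b$. If it is not constant, its local degree at $t_j$ is at least
$\alpha_j+1$. For $m=1$ this contradicts $\alpha_1\ge a+b$. In general the
Riemann--Hurwitz formula gives $a+b+n+1=L\le2(a+b)-2$, that is, $a+b\ge n+3$.
\end{proof}

\begin{Lemma}\label{lem-nonres}
Non-resonant angles have only one admissible $\epsilon$. If an admissible $\epsilon$
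exists and $n=0$ or $d_1=1$, then the angles are non-resonant.
\end{Lemma}

\begin{proof}
Suppose that a sign vector $\eta$ satisfies
$\sum\eta_p\theta_p\equiv L-n-1\pmod 2$ and has no integer proper subsum. Let an
admissible $\epsilon$ differ from $\eta$ on the set $T$. Then
$2\sum_T\eta_p\theta_p$ is an even integer, so $\epsilon=\pm\eta$. This proves the
first claim.

If $n=0$, a non-empty proper subset of $\cN$ or its complement is a single point, so
no proper subsum is an integer. If $d_1=1$, we can write
$\theta_p=\kappa_p+\eta_pf_p$, where $\kappa_p\in\Z$, $\eta_p=\pm1$, $f_p>0$,
$\sum f_p=1$, and $\sum(\kappa_p-1)+L$ is odd. Then
$\sum\eta_p\theta_p\equiv\sum\kappa_p+1\equiv L-n-1\pmod2$. A proper subsum is
congruent modulo $1$ to a proper subsum of the $f_p$, so it is not an integer. Now the
first paragraph applies.
\end{proof}

\section{Proofs of Theorems \ref{thm-count} and \ref{thm-cheb}}\label{sec-count}

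\subsection{General setting}

For a datum $\cD$, put $I=\Pi\setminus F$, so that $|I|+|J|=L$. Prescribe generic
values for the $m+2$ points $z_i$ $(i\in F)$ and $t_j$ $(j\notin J)$. Let $d(\cD)$ be
the number of points of $X$ with these values. By \eqref{quot} and
Proposition~\ref{prop-M}, the number of families in Theorem~\ref{thm-count}(ii) is
$\sum_\epsilon d(\cD_\epsilon)/(a!\,b!)$. So it suffices to prove the following.

\begin{Theorem}\label{thm-d}
For every datum, $d(\cD)=\sum_BN(\cD/B)\prod_j\nu(B_j,\alpha_j)$, where $B$ runs over
the cluster systems.
\end{Theorem}

We use the known count for one zero.

\begin{Theorem}[{\cite[Theorem~1.2]{CP}, for simple poles; see also \cite{K,Su}}]\label{thm-CP}
If $m=1$ and $\alpha=\alpha_1\ge1$, then $X/\PGL$ has
\[
\sum_\pi(-1)^{|\pi|-1}(\alpha+1)^{|\pi|-2}\prod_{C\in\pi}(|C|-1)!
\]
points, where $\pi$ runs over the partitions of $\Pi$ into non-empty zero-sum sets.
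\end{Theorem}

Fix distinct finite points $z_i$, $i\in F$. Let $\Gamma\subset(\PP^1)^I\times\PP^L$ be
the closure of the graph of the rational map $z\mapsto[W_z]$, and let $\xi$ be the
hyperplane class of $\PP^L$. In the next lemma $F$ may be any non-empty subset of
$\Pi$.

\begin{Lemma}\label{lem-degree}
\begin{enumerate}
\item[(i)] If $(z,[W])\in\Gamma$ and $W_z=0$, then $W\,dx/\prod(x-z_i)$ is the
differential of a rational function.
\item[(ii)] The degree $\int_\Gamma\xi^{|I|}$ equals $\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The form is a limit of multiples of $\omega_{z'}$ with $z'\to z$. Each group of
coinciding $z_i$ is zero-sum, so the integral of $\omega_{z'}$ around such a group
vanishes. Hence the limit has no residues.

(ii) If $|F|=1$, both numbers are $0$: we have $|I|>L$, and every ordering has sum
$-\lambda_1$. If $|F|\ge2$ and $I=\varnothing$, both are $1$.

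Otherwise, intersect $\Gamma$ with the hyperplane $W(z_1)=0$. We have
$W_z(z_1)=\lambda_1\prod_{i\ne1}(z_1-z_i)$. At a general point of a divisor $z_i=z_1$,
$i\in I$, the form $\omega_z$ has a pole at $z_2$, so $W_z\ne0$. Thus the intersection
consists of these divisors, each with multiplicity one, and of components lying over
$\{W_z=0\}$.

The latter components contribute nothing. Indeed, suppose that the $z_i$ form $c$
zero-sum groups. By (i), $W=R'\prod(x-z_i)$, where $R$ has a pole of order at most
$l-1$ at a group of size $l\ge2$. The free positions give $c-|F|$ parameters and the
principal parts of $R$ give $|\Pi|-c$, for a total of $|I|$. The condition $W(z_1)=0$
kills the top coefficient of the principal part at $z_1$. Hence these $[W]$ form a set
of dimension at most $|I|-2$, on which $\xi^{|I|-1}$ vanishes.

On the divisor $z_i=z_1$, the form $W_z$ is $x-z_1$ times the form obtained by merging
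the two poles into one of residue $\lambda_1+\lambda_i$. If $\lambda_1+\lambda_i=0$, it
is $(x-z_1)^2$ times the form obtained by deleting both. So the degrees satisfy
\[
\deg(I;\lambda_1,\dots,\lambda_f)=\sum_{i\in I}
\deg(I\setminus\{i\};\lambda_1+\lambda_i,\lambda_2,\dots,\lambda_f),
\]
where a zero entry is omitted. Sorting the orderings by their first element $i$ shows
that $\delta$ satisfies the same recursion. (If $\lambda_1+\lambda_i=0$, a zero-sum
initial segment of the remaining ordering can be joined to the next segment.)
\end{proof}

\subsection{Collisions of poles}

\begin{Proposition}\label{prop-bezout}
There are integers $\mu(B,\alpha)$, depending only on $\lambda|_B$ and $\alpha$, with
$\mu(\varnothing,\alpha)=1$, such that for every datum
\begin{equation}\label{bezout}
N(\cD)=\sum_{B}d(\cD/B)\prod_j\mu(B_j,\alpha_j),
\end{equation}
the sum being over the cluster systems.
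\end{Proposition}

\begin{proof}
Consider $\Psi\colon(\PP^1)^J\to\PP^L$, $t\mapsto[\prod_j(x-t_j)^{\alpha_j}]$. We have
$\int\Psi^*\xi^{|J|}=|J|!\prod_{j\in J}\alpha_j$. By Lemma~\ref{lem-degree}, the
intersection number of $\Gamma\times(\PP^1)^J$ with the diagonal of
$\PP^L\times\PP^L$ is $N(\cD)$. We now compute this number pointwise.

\emph{Step 1: no intersection point has $W_z=0$.} At such a point we would have
$\prod(x-t_j)^{\alpha_j}dx/\prod(x-z_i)=dR$ with $R$ rational. Let $\Sigma$ consist of
the poles of $R$ and the points $t_j$. It contains every $z_i$, hence all $m+2$
prescribed points. Let $m'\le m$ be the number of points of $\Sigma$ that are not poles
of $R$. They include all critical points of $R$ other than poles. By the Riemann
existence theorem, the values of $R$ at these points determine $(R,\Sigma)$ up to
$\PGL$ and finitely many choices. So these pairs depend on at most $m'+3$ parameters.
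The substitutions $R\mapsto cR+c'$ act freely and preserve $\Sigma$. Therefore $\Sigma$
depends on at most $m+1$ parameters, and cannot contain $m+2$ generic points.

\emph{Step 2: the intersection points.} By Step~1, the intersection is the fiber of
$Z$ over the prescribed values. Stratify $Z$ according to which points coincide. A
point $z_i$ that is not a pole of $\omega_z$ is a root of $W_z$, hence one of the
$t_j$. So the distinct points form a point of some $X(\lambda',\alpha')$ with $m'$
zeros, possibly of order $0$, where $m'$ is the number of distinct $t_j$ that are not
poles. By Lemma~\ref{lem-smooth}, the stratum has dimension at most $m'+2$. Thus a
generic fiber meets only the strata with $m'=m$.

On such a stratum the $t_j$ are distinct, and each set $B_j=\{i\mid z_i=t_j\}$ is
zero-sum with $|B_j|\le\alpha_j$. The other $z_i$ are distinct, because a repeated
$z_i$ is a root of $W_z$. Since the prescribed values are distinct, $B$ is a cluster
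system. The stratum $X_B$ is the variety $X$ of the datum $\cD/B$, and it contains
$d(\cD/B)$ points of the fiber. By generic smoothness, the prescribed coordinates are
local coordinates on $X_B$ at these points.

\emph{Step 3: the multiplicities.} Fix one of these points, with all coordinates
finite. For each $j$ put $y=x-t_j$, $e_j=\alpha_j-|B_j|$, and $w_i=z_i-t_j$ for
$i\in B_j$. Write
\[
\sum_{i\notin B_j}\frac{\lambda_i}{x-z_i}=\gamma_j(y)+y^{e_j}G_j(y),\qquad\deg\gamma_j<e_j .
\]
At our point $G_j(0)\ne0$. By Lemma~\ref{lem-smooth}, the $w_i$ and the coefficients of
the $\gamma_j$ define $X_B$ and have independent differentials. So they are local
coordinates on the space where the prescribed values are fixed. In these coordinates
the fiber is given by
\begin{equation}\label{local}
\prod_{i\in B_j}(y-w_i)\cdot\Bigl(\sum_{i\in B_j}\frac{\lambda_i}{y-w_i}
+\gamma_j(y)+y^{e_j}G_j(y;w,\gamma)\Bigr)\equiv0\pmod{y^{\alpha_j}}
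\end{equation}
for $j=1,\dots,m$.

Deform each $G_j$ to the constant $1$, first through $G_j(\tau y;\tau w,\tau\gamma)$,
$0\le\tau\le1$, and then through non-zero constants. We claim that in some fixed ball
the origin is the only solution throughout the deformation. Granting this, the
multiplicity at the origin is constant. When all $G_j=1$, the system splits into $m$
systems in separate variables. Define $\mu(B_j,\alpha_j)$ to be the multiplicity of the
$j$-th one; it is $1$ if $B_j=\varnothing$. Then \eqref{bezout} follows.

To prove the claim, suppose that non-zero solutions tend to the origin, and pass to
subsequences as needed. If $w_i=0$ for all $i\in B_j$, then \eqref{local} gives
$\gamma_j=0$. So for some $j$, which we drop from the notation,
$\rho=\max_{i\in B}|w_i|$ is positive and tends to $0$. The left side of
\eqref{local} is $y^\alpha U(y)$, where $U$ converges on a fixed disc to a function
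that does not vanish at $0$. The form
\[
\eta=\frac{y^\alpha U(y)\,dy}{\prod_{i\in B}(y-w_i)}
\]
differs from $\sum_{i\in B}\lambda_i\,dy/(y-w_i)$ by a holomorphic form. Put
$y=\rho s$ and let $w_i/\rho\to s_i$. Then $\rho^{-e-1}\eta$ converges to a non-zero
multiple of
\[
\eta_0=\frac{s^{\alpha'}ds}{\prod_{s_i\ne0}(s-s_i)},\qquad
\alpha'=\alpha-\#\{i\mid s_i=0\}\ge e+1 .
\]
For a maximal set $C$ of indices with equal $s_i$, the corresponding residue of the
limit is $\lim\rho^{-e-1}\lambda(C)$. This limit is finite and $\lambda(C)$ is
constant, so $\lambda(C)=0$. Hence $\eta_0=dR$ with $R$ rational. The form $\eta_0$ has
a pole at $\infty$ and at least one finite pole, and its pole orders add up to
$\alpha'+2$. So $\deg R\le\alpha'$. But $R-R(0)$ vanishes to order $\alpha'+1$ at $0$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-d}]
For zero-sum sets $B$, define $\nu^*(B,\alpha)$ recursively by
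$\nu^*(\varnothing,\alpha)=1$ and
\[
\sum_{C\subset B,\ \lambda(C)=0}\nu^*(C,\alpha)\,\mu(B\setminus C,\alpha-|C|)=0
\qquad(B\ne\varnothing).
\]
To give a cluster system $C$ of $\cD$ and a cluster system $C'$ of $\cD/C$ is the same
as to give a cluster system $B=(C_j\sqcup C_j')_j$ of $\cD$ together with zero-sum
subsets $C_j\subset B_j$. Moreover $(\cD/C)/C'=\cD/B$. Applying \eqref{bezout} to each
$\cD/C$, we get
\begin{equation}\label{inv}
\sum_CN(\cD/C)\prod_j\nu^*(C_j,\alpha_j)=d(\cD).
\end{equation}

It remains to show that $\nu^*=\nu$. Given a non-empty zero-sum set $B$ and
$\alpha\ge|B|$, take $m=1$ and $\Pi=B\sqcup B'$ with $|B'|=\alpha+2-|B|$. Let the
$\lambda_i$, $i\in B'$, be generic with sum $0$. Take $J=\varnothing$, and let $F$
consist of two elements of $B'$. A zero-sum set contains all of $B'$ or none of it, so
no ordering can be cut. Thus \eqref{inv} reads
\[
d(\cD)=\sum_{C\subset B,\ \lambda(C)=0}\nu^*(C,\alpha)\,(\alpha-|C|)! .
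\]
Now sort the partitions in Theorem~\ref{thm-CP} by the block $\Pi\setminus C$ that
contains $B'$. A set of size $l$ carries $(l-1)!$ cyclic permutations, so we obtain the
same formula with $\nu$ in place of $\nu^*$. Induction on $|B|$ gives $\nu^*=\nu$.
\end{proof}

\subsection{The non-resonant case}

\begin{proof}[Proof of Theorem \ref{thm-cheb}]
A zero-sum set contains all of $\cN$ or none of it. So in a cluster system, each $B_j$
consists of $l_j$ entries $1$ and $l_j$ entries $-1$. For the same reason no ordering
can be cut. With $l=\sum l_j$ and $i=n+1-|J|$, this gives
$\delta(\cD_\epsilon/B)=(a+b+i-2l)!$.

Let $K(y)$ be the generating series of the Catalan numbers. We use the standard
identities
\[
\ln K(y)=\sum_{r\ge1}\frac{(2r-1)!}{r!^2}y^r,\qquad
[y^r]K(y)^\kappa=\frac\kappa{2r+\kappa}\binom{2r+\kappa}r .
\]
By the exponential formula,
\[
\nu(B_j,\alpha_j)=\frac{\alpha_j+1-2l_j}{\alpha_j+1}\,l_j!^2\,[y^{l_j}]K(y)^{-\alpha_j-1}
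=(-1)^{l_j}\,l_j!^2\binom{\alpha_j-l_j}{l_j}.
\]
There are $a!\,b!/\bigl((a-l)!\,(b-l)!\prod l_j!^2\bigr)$ cluster systems with given
$l_1,\dots,l_m$. Hence \eqref{general} equals
\[
|J|!\sum_{l_1,\dots,l_m}\ \prod_j(-1)^{l_j}\binom{\alpha_j-l_j}{l_j}
\prod_{j\in J}(\alpha_j-2l_j)\cdot\frac{(a+b+i-2l)!}{(a-l)!\,(b-l)!}.
\]
The last fraction is $\langle(d/ds)^is^{a+b+i-2l}\rangle_k$, and both are zero if
$l>\min(a,b)$. Since $a+b+i=L-|J|$, this proves \eqref{cheb}.

For $m=1$, the number \eqref{cheb} is $\langle\chi_{\alpha_1}^{(n+1)}\rangle_k$.
Differentiating $\sum_\alpha\chi_\alpha(s)y^\alpha=(1-sy+y^2)^{-1}$ gives
\[
\sum_\alpha\chi_\alpha^{(n+1)}(\zeta+\zeta^{-1})\,y^\alpha
=\frac{(n+1)!\,y^{n+1}}{(1-y\zeta)^{n+2}(1-y/\zeta)^{n+2}},
\]
from which the stated product follows. Here $\cM_\epsilon=\cM_\epsilon^\circ$ by
Proposition~\ref{prop-M}, so the points are distinct by Lemma~\ref{lem-unique}.
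\end{proof}

\begin{Example}
Let $n=0$, $m=2$ and $\alpha_1=\alpha_2=2$. Then $\chi_2'\chi_2=2s^3-2s$. For generic
$t_2$ there are four co-axial families if $|k|=1$, and two if $|k|=3$.
\end{Example}

\begin{Example}
For a resonant case, let $n=3$, $m=4$ and all $\alpha_j=1$. Suppose that
$(\theta_{p_1},\theta_{p_2},\theta_{p_3})=(\theta_0,\theta_1,\theta_\infty)$, and that
$1,\theta_0,\theta_1,\theta_\infty$ are linearly independent over $\Q$. There are four
admissible $\epsilon$. Prescribe $t_2,t_3,t_4$. The only cluster system is the empty
one, and $\delta=3!-1$. So there are $20$ co-axial families.
\end{Example}

\begin{Example}
In Theorem~\ref{thm-d}, let $\lambda$ have $e+1$ entries $1$ and $e+1$ entries $-1$.
Let all $\alpha_j=1$, and let $F$ contain one entry of each sign. Then
$d(\cD)/e!^2$ is the number of walks with $e$ steps $1$ and $e$ steps $-1$ that never
reach $-1$. This Catalan number is Goldberg's count \cite{G} of rational functions with
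prescribed critical points.
\end{Example}

\section{Proof of Theorem \ref{thm-irr}}\label{sec-irr}

\subsection{General setting}

Put $q=n+2\ge2$, and let $\lambda$ consist of $r_0,\dots,r_q$, $a$ entries $1$ and $b$
entries $-1$. We allow any real $r$ with $\sum r_i=b-a$ and with no integer proper
subsum. Let $c(r)$ be the number of orbits of $S_a\times S_b$ on the set of connected
components of $X$. By Lemma~\ref{lem-smooth}, \eqref{quot} and
Proposition~\ref{prop-M}, for $r=(\epsilon_p\theta_p)$ this is the number of
irreducible components of $\cM_\epsilon$. Replacing $\lambda$ by $-\lambda$ does not
change $X$, so we assume $a\ge b$.

Let $\widetilde X\subset Z$ be the open set where the $z_i$ are distinct; the $t_j$ may
coincide. At a point of $\widetilde X$, restrict the equations of $Z$ to the subspace
where coinciding $t_j$ stay equal. They become the equations of a variety
$X(\lambda,\alpha')$ with fewer zeros, and these are independent by
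Lemma~\ref{lem-smooth}. So $\widetilde X$ is smooth of dimension $m+2$, and
$\widetilde X\setminus X$ has smaller dimension. Thus $X$ and $\widetilde X$ have the
same components.

We use the standard flat description of forms with real residues; compare
\cite{GT} and \cite[Section~2]{CGPT}. Let $H=\sum\lambda_i\ln|x-z_i|$. A \emph{critical
graph} is a connected component of a level set of $H$ that contains a zero of
$\omega_z$. In the metric $|\omega_z|/2\pi$, the critical graphs cut the sphere into
cylinders. There is a half-infinite cylinder for each pole, and the finite cylinders
join the critical graphs into a tree. A cylinder with the set of poles $B$ on one side
has circumference $|\lambda(B)|$.

The dual of a critical graph is a bipartite plane map with the following parts.
\begin{itemize}
\item It has a vertex for each adjacent cylinder. The vertex is white or black
according as $\lambda(B)>0$ or $\lambda(B)<0$, where $B$ is the set of poles beyond
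that cylinder.
\item It has an edge for each edge of the graph, weighted by its length. The weights at
a vertex add up to the circumference of the cylinder.
\item It has a face of degree $2\alpha+2$ for each zero of order $\alpha$.
\end{itemize}
Conversely, such weighted maps, together with a height and a twist for each finite
cylinder, glue to a form that is unique up to $\PGL$ and depends continuously on these
data. If a single segment joining two different zeros shrinks to a point, the zeros
merge and the limit lies in $\widetilde X$.

The next lemma also follows from the general fibration theorem
\cite[Theorem~1.3]{CMST}. We give a direct proof.

\begin{Lemma}\label{lem-indep}
The number $c(r)$ does not depend on $r$.
\end{Lemma}

\begin{proof}
The \emph{type} of a point of $X$ consists of its labeled plane maps and the pattern in
which cylinders join them. The points of a given type with $v$ critical graphs are
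parametrized, modulo $\PGL$, by a convex set of weights and by heights and twists. They
form a connected set of real codimension $m-v$. Hence the components of $X$ are those
of the following finite graph. Its vertices are the occurring types with $v=m$, and its
edges are the occurring types with $v=m-1$. The two ends of an edge are obtained by
raising one or the other of the two zeros that share a critical graph. This operation
depends only on the type.

In these types every map is a tree or has exactly one cycle. The weight of an edge not
on a cycle has the form $\pm\lambda(B)$. The weights on a cycle can be changed by
adding $+\tau$ and $-\tau$ alternately. They can be made positive exactly when the sum
of the weights of any odd-numbered edge and any even-numbered edge is positive. Cutting
the two edges shows that each such sum also has the form $\pm\lambda(B)$. So the finite
graph, with its action of $S_a\times S_b$, depends only on the signs of the numbers
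$\lambda(B)$.

These signs do not change under a small perturbation of $r$. Indeed, $\lambda(B)=0$
forces $B$ to contain all or none of the $r_i$, and then $\lambda(B)$ does not depend on
$r$. So we may assume that $r_1,\dots,r_q$ are algebraically independent over $\Q$. Any
two such tuples are related by an automorphism of $\C$. It carries one variety $X$ to
the other, and it respects irreducible components and the action of $S_a\times S_b$.
\end{proof}

From now on, $r_1,\dots,r_q$ are algebraically independent and larger than $b+1$. Then
$r_0<0$.

\subsection{Merging the zeros}

\begin{Lemma}\label{lem-merge}
Every component of $\widetilde X$ contains a point with $t_1=\dots=t_m$.
\end{Lemma}

\begin{proof}
By induction on $m$, it suffices to find a point where two of the $t_j$ coincide.

Normalize $z_0=\infty$ and $z_1=0$. Whatever the other $z_i$ are, the set of those
equal to $0$ is not zero-sum. So $z\mapsto[W_z]$ is a morphism $(\PP^1)^L\to\PP^L$. It
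is finite, because $\mathcal O(1,\dots,1)$ is ample. The normalized part of our
component has dimension $m$, so its projection to the coordinates $t_j$ has dense
image.

Choose points of the component with $t_1\to0$, with $t_j\to1$ for $j\ge2$, and with $z$
convergent. The limit of $\omega_z$ has a simple pole at $0$, which is surrounded by
small closed level curves of $H$. So, late in the sequence, a closed level curve
separates $z_1$ and $t_1$ from $z_0,t_2,\dots,t_m$. It lies in a finite cylinder of
circumference $\ell=|\lambda(B)|$, where $1\in B$ and $0\notin B$. After a small
perturbation, each critical graph contains only one zero.

The group $\Lambda=\Z+\sum_{i\ge1}\Z r_i$ is free with basis $1,r_1,\dots,r_q$, and
$\ell$ is primitive in it. Hence $\Lambda/\ell\Z$ is free abelian and has a
translation-invariant total order. The zeros on the two boundary circles of the
cylinder occupy finite sets $S,T\subset\R/\ell\Z$. All edge weights lie in $\Lambda$,
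so after translating each set we have $S,T\subset\Lambda/\ell\Z$. The element
$\max S-\min T$ has only one representation as a difference of an element of $S$ and an
element of $T$. Twist the cylinder so that these two points face each other; then no
other pair does. Now let the height tend to $0$. Exactly one segment shrinks, and it
joins two different zeros.
\end{proof}

A point with $t_1=\dots=t_m$ is described by a weighted plane tree whose vertices are
the poles. The weight of an edge is $|\lambda(B)|$, where $B$ is the side not
containing $r_0$. It exceeds $1$ if $B$ contains some $r_i$, and otherwise it is a
positive integer. So the vertices of residue $\pm1$ are leaves.

The tree therefore has the following shape. The black vertex $O$ of residue $r_0$ is
adjacent to the white vertices $\sP_1,\dots,\sP_q$ of residues $r_1,\dots,r_q$, and to
$a$ white leaves $\sU$. The $b$ black leaves $\sV$ are attached to the $\sP_i$. Every
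plane tree of this shape has positive weights.

Walk around the tree, starting at $O$, and record each other vertex when it is first
met. We get a cyclic \emph{word} $w$ of length $L+1$. It is a concatenation of
\emph{blocks} $\sU$ and $\sP_i\sV^\beta$, $\beta\ge0$. The words correspond bijectively
to the points with $t_1=\dots=t_m$, modulo $\PGL\times S_a\times S_b$. Call two words
\emph{equivalent} if they lie on the same orbit of components. By
Lemma~\ref{lem-merge}, $c(r)$ is the number of equivalence classes. In particular
$c(r)\ge1$.

Split $\alpha_1,\dots,\alpha_m$ into two non-empty groups with sums
$\gamma_1\le\gamma_2$. If some $\alpha_j$ is odd, let it form one group by itself. Put
$\gamma=\gamma_1$.

\begin{Lemma}\label{lem-moves}
The following moves preserve the class of a word $w$, for any position $i$.
\begin{enumerate}
\item[(M1)] If $w_i\ne\sV$, move the block containing $w_{i+\gamma}$ to just before
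$w_i$.
\item[(M2)] If $w_i=\sV$ and $w_{i+\gamma}\ne\sU$, move this $\sV$ to just after
$w_{i+\gamma}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each letter accounts for two consecutive corners of the walk, first a black one and
then a white one. For $\sU$ and $\sP_j$ these are the corner of $O$ before the edge to
that vertex, and the first corner of the vertex. For $\sV$ they are the corner of the
leaf and the next corner of its neighbor.

Join the black corner of $w_i$ to the white corner of $w_{i+\gamma}$ by a new edge. The
two faces have degrees $2\gamma_1+2$ and $2\gamma_2+2$. Give the new edge weight
$\tau$, and add $-\tau$ and $+\tau$ alternately along the rest of the cycle. This is a
path in $\widetilde X$ along which the $t_j$ form two groups, and it starts at $w$ when
$\tau=0$.

In (M1) the cycle is a double edge. The path ends when the old edge reaches weight $0$,
and the resulting tree is the one described. In (M2) the cycle is a double edge or has
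the form $\sV,\sP_j,O,\sP_{j'}$. At $\tau=1$ the old edge of $\sV$ reaches weight $0$.
The only other weight that can decrease is that of $O\sP_{j'}$, which was larger than
$1$. So again just one edge disappears, and the path ends at the word described.
\end{proof}

\subsection{Equivalence of words}

\begin{Lemma}\label{lem-cycles}
Consider the cyclic words of length $M>\gamma+1$ in a given multiset of letters, modulo
rotation of any $\gamma+1$ consecutive letters. There are at most two classes. There is
only one if a letter is repeated, or $\gamma$ is odd, or $M$ is even.
\end{Lemma}

\begin{proof}
Let $\sigma_i=(i,i+1,\dots,i+\gamma)$. Each new cycle $\sigma_i$ adds one point to the
support of a transitive group that fixes this point. So the group generated by
$\sigma_1,\dots,\sigma_{M-\gamma}$ is $2$-transitive. It contains the $3$-cycle
$\sigma_2^{-1}\sigma_1$, hence the alternating group. In the three listed cases an odd
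permutation also preserves the class of a word. It is, respectively, the transposition
of two equal letters, the cycle $\sigma_1$, and the rotation of the whole word.
\end{proof}

\begin{Proposition}\label{prop-words}
We have $c(r)=1$ unless $a\le1$ and both $\gamma_1$ and $\gamma_2$ are even. In that
case $c(r)\le2$.
\end{Proposition}

\begin{proof}
If $b=0$, then (M1) rotates any $\gamma+1$ consecutive letters, and
Lemma~\ref{lem-cycles} applies with $M=L+1$. So let $b\ge1$.

\emph{Step 1. Suppose that $\sP_i$ is followed by $\sV$ in some word of a class. Then
the class contains a word with the block $\sP_i\sV^b$, and this block can be moved to
any gap between the other letters.}

Choose a word in the class whose block $\sP_i\sV^\beta$ is as long as possible, so that
$\beta\ge1$. Let $w'$ be the cyclic word formed by the other $M=L-\beta$ letters.
Consider the integers $s$ with
\begin{equation}\label{range}
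\max(0,\gamma-\beta)\le s\le\min(\gamma,M).
\end{equation}
For such $s\ge1$, the $s$-th letter before the block lies exactly $\gamma$ places
before some letter of the block. It is not $\sV$, since otherwise (M2) would lengthen
the block. So (M1) moves the block back over $s$ letters, leaving $w'$ unchanged. The
same argument applies at the new position.

The interval \eqref{range} has length $\min(\gamma_1,\gamma_2,\beta,M)\ge1$. It thus
contains two consecutive integers, and these generate $\Z/M\Z$. So the block reaches
every gap of $w'$. It is never followed by $\sV$, so $w'$ contains no $\sV$ and
$\beta=b$.

\emph{Step 2.} Denote the class obtained in Step~1 by $[i;w']$. The word $w'$ has
length $M=L-b=a+q-1>b$, so $\gamma\le(M+b)/2<M$. If $i\ne1$, place the block so that
$\sP_1$ comes $\gamma$ places after its last letter. Then (M2) puts a $\sV$ after
$\sP_1$. By Step~1, every class therefore has the form $[1;w']$.

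By placing the block out of the way and using (M1), we can rotate any $\gamma+1$
consecutive letters of $w'$. If $M>\gamma+1$, Lemma~\ref{lem-cycles} gives the
assertion. (If $a=1$, then $b=1$ and $M=L-1$, so $M$ is even exactly when $L$ is odd.)

\emph{Step 3.} Suppose that $M=\gamma+1$. Then $b+1=\gamma_2\ge\gamma_1=a+q-2$. Since
$a\ge b$, either $q=2$, or $q=3$ and $a=b$. If $q=2$, there is only one word $w'$. So
let $q=3$ and $a=b$, in which case $\gamma_1=\gamma_2=b+1$. If $b=1$, there are only
two words $w'$, as the statement allows.

Let $b\ge2$. Take a cyclic word $v$ in $\sP_1,\sP_2,\sP_3$ and $b$ letters $\sU$, in
which $\sP_1$ and $\sP_2$ are not adjacent. The number $s$ of letters after $\sP_1$ and
before $\sP_2$ satisfies $1\le s\le b$. Distribute the $b$ letters $\sV$ between the
blocks of $\sP_1$ and $\sP_2$, with at least one in the first. The distances from a
$\sV$ of the first block to a letter of the second take all the values
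$s+1,\dots,s+b$. These include $\gamma=b+1$. So (M2) transfers the letters $\sV$ one at
a time, and
\[
[1;v\setminus\sP_1]=[2;v\setminus\sP_2].
\]
For $0\le y,y'\le b$ with $y+y'\ne b$, apply this to
\[
v=\sP_1\sU^{b-y-y'}\sP_2\sU^y\sP_3\sU^{y'}\quad\text{or}\quad
v=\sP_2\sU^{y+y'-b}\sP_1\sU^{b-y'}\sP_3\sU^{b-y},
\]
according as $y+y'<b$ or $y+y'>b$. In both cases we obtain
\[
[1;\sP_2\sU^y\sP_3\sU^{b-y}]=[2;\sP_3\sU^{y'}\sP_1\sU^{b-y'}].
\]
Since $y'$ takes at least three values, any two values of $y$ have a common $y'$. Hence
there is only one class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-irr}]
Outside the exceptional case, $c(r)=1$ by Proposition~\ref{prop-words} and the choice
of $\gamma_1,\gamma_2$. By Lemma~\ref{lem-indep}, $\cM_\epsilon$ is irreducible, and so
is its image $A$.

Now let all $\alpha_j$ be even and $a,b\le1$. Then $S_a\times S_b$ is trivial and
$c(r)\le2$. We separate two components by a sign, which plays the role of the parity
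invariant of \cite{CGPT}. On the dense open part of $X$ where all points are finite,
write $W_z=\kappa Y^2$ with $Y=\prod(x-t_j)^{\alpha_j/2}$. Then
$\lambda_i=\kappa Y(z_i)^2/\prod_{i'\ne i}(z_i-z_{i'})$. Since $|\Pi|=L+2$ is even, we
can define
\[
\Theta=\frac{\kappa^{|\Pi|/2}\prod_iY(z_i)}{\prod_{i<i'}(z_i-z_{i'})},
\qquad\text{and then}\qquad\Theta^2=\pm r_0r_1\cdots r_q ,
\]
with a fixed sign. So $\Theta$ is locally constant. The right side is not a square in
$\Q(r_1,\dots,r_q)$. Hence some automorphism of $\C$ fixes $r$, and therefore preserves
$X$, while changing the sign of $\Theta$. Both values of $\Theta$ thus occur, and
$c(r)=2$.

Finally, return to the given angles by Lemma~\ref{lem-indep}. A point $t_j$ that is a
root of $PQ$ has multiplicity $\alpha_j+1>\max(a,b)$, which is impossible. So
$\cM_\epsilon=\cM^\circ_\epsilon$ is the disjoint union of two irreducible varieties.
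The projection to $A$ is proper by Proposition~\ref{prop-M} and injective by
Lemma~\ref{lem-unique}. Hence $A$ is also such a union.
\end{proof}

\end{document}
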